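\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\calclayout
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\T}{\mathrm{T}}

\begin{document}
\title{Two Kummer coverings of the twisted Legendre pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Braeger, Clingher, Malmendier and Spatig. It identifies, through algebraic correspondences, the transcendental Galois representations of three K3 surfaces of generic Picard rank 18: the twisted Legendre pencil, the Kummer surface of a product of elliptic curves, and a twist of the Kummer surface of a bielliptic genus-two curve. We write down one dominant rational map from each Kummer surface to the pencil. Both maps are defined over the ground field, and each is verified by hand in a few lines. No genericity assumption is needed.
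\end{abstract}
\maketitle

By evaluating character sums, Ahlgren, Ono and Penniston \cite{AOP} expressed the zeta functions of a one-parameter family of K3 surfaces in terms of a family of elliptic curves. Van Geemen and Top \cite{vGT} then found the correspondence with a Kummer surface that accounts for this result. Braeger, Clingher, Malmendier and Spatig \cite{BCMS} extended the construction to two parameters. Their proof passes through Weierstrass models of several elliptic fibrations, a two-isogeny between two of them, and a $(2,2)$-isogeny of abelian surfaces. The resulting maps are defined over a biquadratic extension of the ground field. To descend, one follows a holomorphic two-form through every step and sums over Galois conjugates.

In this article we replace that chain by two substitutions which are already defined over the ground field. The theorem then follows from one standard fact about the Hodge structure of a K3 surface.

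We first fix notation. Let $k$ be a subfield of $\mathbb{C}$, with algebraic closure $\bar k\subset\mathbb{C}$ and Galois group $\mathrm{G}_k=\operatorname{Gal}(\bar k/k)$. For a K3 surface $S$ over $k$ and a prime $\ell$, let
\[
 \T_\ell(S)\ \subset\ H^2_{\text{\'et}}\big(S_{\bar k},\mathbb{Q}_\ell\big)
\]
be the orthogonal complement of the divisor classes of $S_{\bar k}$. It is a $\mathrm{G}_k$-representation of dimension $22-\rho$, where $\rho$ is the geometric Picard rank. The K3 surfaces below are double planes branched over six distinct lines, no four of them concurrent. We give affine equations and always mean the minimal resolution of the double plane; see \cite[V.22]{BHPV}.

Throughout, the parameters $a,b$, which are called $\lambda_2,\lambda_3$ in \cite{BCMS}, satisfy
\begin{equation}\label{eq:hyp}
 a,b\in k\setminus\{0,1\},\qquad a\neq b^{\pm1},
\end{equation}
and we put $\varepsilon=ab$ and $d=(1-a)(1-b)$. The \emph{twisted Legendre pencil} is
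\begin{equation}\label{eq:X}
 \mathcal{X}:\quad y^2=x(x-1)(x-t)(t-A)(t-B),\qquad
 A=\Big(\frac{1+a}{1-a}\Big)^2,\quad B=\Big(\frac{1+b}{1-b}\Big)^2 .
\end{equation}
This is the chart $[z_1:z_2:z_3]=[x:1:t]$ of the double sextic in \cite{BCMS}.

Next, let $\mathcal{E}_i$, for $i=1,2$, be the elliptic curve $y_i^2=x_i(x_i-1)(x_i-\Lambda_i)$, where
\begin{equation}\label{eq:Lambda}
 \Lambda_1\Lambda_2=\frac{(a-b)^2}{d^2},\qquad \Lambda_1+\Lambda_2=-\frac{2(a+b)}{d}.
\end{equation}
The two curves may be conjugate over $k$, so $\Kum(\mathcal{E}_1\times\mathcal{E}_2)$ has to be given a $k$-structure. As in \cite[\S3.6]{BCMS}, we require the form $dx_1\wedge dx_2/(y_1y_2)$ to be defined over $k$. Section~\ref{ssec:product} gives such a model, and Corollary~\ref{cor:models} shows that any other one serves equally well.

The last surface is the quadratic twist $\Kum(\Jac\mathcal{C}_0)^{(\varepsilon)}$, recalled in Section~\ref{ssec:jacobian}, of the Kummer surface of the genus-two curve
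\[
 \mathcal{C}_0:\quad Y^2=X(X-1)(X-a)(X-b)(X-ab).
\]
We number the three surfaces as
\[
 S_1=\Kum(\mathcal{E}_1\times\mathcal{E}_2),\qquad S_2=\mathcal{X},\qquad S_3=\Kum(\Jac\mathcal{C}_0)^{(\varepsilon)} .
\]

\begin{theorem}\label{thm:main}
For all $a,b$ satisfying \eqref{eq:hyp} there are explicit dominant rational maps
\[
 \phi\colon S_1\dashrightarrow\mathcal{X},\qquad \psi\colon S_3\dashrightarrow\mathcal{X},
\]
both defined over $k$. For all distinct $i,j\in\{1,2,3\}$ they determine an explicit algebraic correspondence $\Gamma^{(i,j)}\subset S_i\times S_j$, defined over $k$, which induces an isomorphism of $\mathrm{G}_k$-representations
\[
 \big[\Gamma^{(i,j)}\big]\colon\ \T_\ell(S_i)\ \overset{\cong}{\longrightarrow}\ \T_\ell(S_j)
\]
for every prime $\ell$.
\end{theorem}

For $k=\mathbb{Q}$ and generic $a,b$ this is the main theorem of \cite{BCMS}, and $k=\mathbb{Q}(a,b)$ gives the version in \cite[\S3.6]{BCMS}. Since $S_1$ has geometric Picard rank $18+\operatorname{rank}\operatorname{Hom}_{\bar k}(\mathcal{E}_1,\mathcal{E}_2)$, the representations have dimension four exactly when the two curves are not isogenous over $\bar k$. The theorem also applies to the parameters of Picard rank 19 and 20.

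The geometric link between these surfaces is not new. Over $\mathbb{C}$, twisted Legendre equations were related to Kummer surfaces by Hoyt \cite{Hoyt}, and fibrations on $\Kum(\mathcal{E}_1\times\mathcal{E}_2)$ were used in \cite{CDM,GM} to factor Appell's function $F_2$. The passage from two-forms to Galois representations is the one used in \cite{vGT,BCMS}. Our contribution is the pair of formulas for $\phi$ and $\psi$ and their direct verification. Remarks~\ref{rem:phi} and~\ref{rem:psi} say which of their ingredients come from earlier work. No result of \cite{BCMS} is used in the proof.

Section~\ref{sec:Kummer} puts the two Kummer surfaces into convenient forms. Section~\ref{sec:Legendre} constructs $\phi$ and $\psi$, and Section~\ref{sec:corr} deduces Theorem~\ref{thm:main}.

\section{Normal forms for the Kummer surfaces}\label{sec:Kummer}

All three surfaces are governed by the two numbers
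\[
 m=\frac{a-b}{d},\qquad n=\frac{1-ab}{d},
\]
which are nonzero by \eqref{eq:hyp}. We have $n+m=(1+a)/(1-a)$ and $n-m=(1+b)/(1-b)$, so that
\begin{equation}\label{eq:AB}
 A=(n+m)^2,\qquad B=(n-m)^2 .
\end{equation}
Equations \eqref{eq:Lambda} and $d+a+b=1+ab$ give
\begin{equation}\label{eq:mn}
 \Lambda_1\Lambda_2=m^2,\qquad (1-\Lambda_1)(1-\Lambda_2)=n^2,\qquad (\Lambda_1-\Lambda_2)^2=\frac{16\varepsilon}{d^2}.
\end{equation}
In particular $A\neq B$, and $\Lambda_1,\Lambda_2$ are distinct elements of $K=k(\sqrt{\varepsilon})$, different from $0$ and $1$.

\subsection{The product of two elliptic curves}\label{ssec:product}
Over $K$, the surface $S_1$ has the equation
\begin{equation}\label{eq:Z}
 y_{12}^2=x_1(x_1-1)(x_1-\Lambda_1)\,x_2(x_2-1)(x_2-\Lambda_2),
\end{equation}
where $y_{12}=y_1y_2$. The substitution $x_i=\xi_0+\Lambda_i\xi_1$, $y_{12}=(\Lambda_1-\Lambda_2)\zeta$ turns it into
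\[
 (\Lambda_1-\Lambda_2)^2\,\zeta^2=N(\xi_0,\xi_1)\,N(\xi_0-1,\xi_1)\,N(\xi_0,\xi_1-1),
\]
with $N(\xi_0,\xi_1)=(\xi_0+\Lambda_1\xi_1)(\xi_0+\Lambda_2\xi_1)$. This equation has coefficients in $k$, and we take it as the model of $S_1$. The holomorphic two-form
\[
 \omega_1=\frac{dx_1\wedge dx_2}{y_{12}}=-\frac{d\xi_0\wedge d\xi_1}{\zeta}
\]
is defined over $k$, as required. If $K=k$, the model is just \eqref{eq:Z}. If $K\neq k$, then $k(S_1)$ is the subfield of $K(S_1)$ fixed by the involution
\begin{equation}\label{eq:sigma}
 \sigma\colon\quad \Lambda_1\leftrightarrow\Lambda_2,\qquad x_1\leftrightarrow x_2,\qquad y_{12}\mapsto-y_{12}.
\end{equation}

\subsection{The Jacobian Kummer surface}\label{ssec:jacobian}
For a pair of points $(X_1,Y_1)$, $(X_2,Y_2)$ on $\mathcal{C}_0$, put $s=X_1+X_2$, $p=X_1X_2$, and
\[
 L_e=(X_1-e)(X_2-e)=p-es+e^2 .
\]
The function field of $\Kum(\Jac\mathcal{C}_0)$ is generated by $s$, $p$ and $Y_1Y_2$, with the relation $(Y_1Y_2)^2=L_0L_1L_aL_bL_\varepsilon$; see \cite[\S4.3]{vGT}. By definition, its twist $S_3$ is
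\begin{equation}\label{eq:W}
 w^2=\varepsilon\,L_0L_1L_aL_bL_\varepsilon .
\end{equation}
A projective change of coordinates arranges the six branch lines in three parallel pairs and absorbs the twist.

\begin{lemma}\label{lem:W}
The surface $S_3$ is birational over $k$ to
\begin{equation}\label{eq:hex}
 z^2=(u^2-m^2)(v^2-n^2)\big((u+v)^2-1\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $D=d\,(p-\varepsilon)$ and
\[
 u=\frac{2\varepsilon s-(a+b)(p+\varepsilon)}{D},\qquad
 v=\frac{(1+\varepsilon)(p+\varepsilon)-2\varepsilon s}{D},\qquad
 z=\frac{8\varepsilon d\,w}{D^3}.
\]
Then $u+v=(p+\varepsilon)/(p-\varepsilon)$. Hence $u+v$ determines $p$, after which $u$ determines $s$ and $z$ determines $w$. Using $mD=(a-b)(p-\varepsilon)$ and $nD=(1-\varepsilon)(p-\varepsilon)$, we find
\begin{align*}
 D(u-m)&=-2aL_b, & D(v-n)&=2\varepsilon L_1, & D(u+v-1)&=2\varepsilon d,\\
 D(u+m)&=-2bL_a, & D(v+n)&=2L_\varepsilon, & D(u+v+1)&=2dL_0 .
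\end{align*}
The product of the six right-hand sides is $64\varepsilon^3d^2L_0L_1L_aL_bL_\varepsilon$, which equals $D^6z^2$ by \eqref{eq:W}.
\end{proof}

\section{Coverings of the Legendre pencil}\label{sec:Legendre}

In each case we choose functions $x$ and $t$ on the Kummer surface for which the right-hand side of \eqref{eq:X} becomes a square.

\subsection{The covering by the product Kummer surface}
For $i=1,2$ define
\[
 P_i=\frac{(1-\Lambda_i)\,x_i}{x_i-1},\qquad
 Q_i=\frac{\Lambda_i\,(x_i-1)}{x_i},\qquad
 h_i=\frac{x_i-\Lambda_i}{x_i(x_i-1)},\qquad
 \kappa_i=P_i+Q_i ,
\]
and let $\eta=y_{12}/\big(x_1(x_1-1)\,x_2(x_2-1)\big)$. Equation \eqref{eq:Z} then reads $\eta^2=h_1h_2$.

\begin{proposition}\label{prop:phi}
The formulas
\begin{gather*}
 x=\frac{(h_1+h_2)^2}{4h_1h_2},\qquad t=m^2+n^2-P_1P_2-Q_1Q_2,\\
 y=\frac{(h_1^2-h_2^2)(h_1\kappa_2+h_2\kappa_1)(P_1P_2-Q_1Q_2)}{8\eta^3}
\end{gather*}
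define a dominant rational map $\phi\colon S_1\dashrightarrow\mathcal{X}$ over $k$.
\end{proposition}

\begin{proof}
Put $c_i=1-2\Lambda_i$. Since $h_i=\Lambda_i/x_i+(1-\Lambda_i)/(x_i-1)$, we have $P_i-Q_i=h_i+c_i$. Also $4P_iQ_i=4\Lambda_i(1-\Lambda_i)=1-c_i^2$. Therefore
\begin{equation}\label{eq:kappa}
 \kappa_i^2=h_i^2+2c_ih_i+1 .
\end{equation}
By \eqref{eq:mn} we have $2(m^2+n^2)=1+c_1c_2$. Moreover $2(P_1P_2+Q_1Q_2)=\kappa_1\kappa_2+(h_1+c_1)(h_2+c_2)$, and so
\[
 2t=1-\kappa_1\kappa_2-h_1h_2-c_1h_2-c_2h_1 .
\]
Together with \eqref{eq:kappa}, this yields
\begin{align*}
 4h_1h_2\,(x-t)&=h_1^2\,(h_2^2+2c_2h_2+1)+h_2^2\,(h_1^2+2c_1h_1+1)+2h_1h_2\kappa_1\kappa_2\\
 &=(h_1\kappa_2+h_2\kappa_1)^2 .
\end{align*}
The definition of $x$ gives
\[
 (4h_1h_2)^2\,x(x-1)=(h_1^2-h_2^2)^2 .
\]
Finally, \eqref{eq:AB} and $P_1Q_1P_2Q_2=m^2n^2$ give
\[
 (t-A)(t-B)=(t-m^2-n^2)^2-4m^2n^2=(P_1P_2-Q_1Q_2)^2 .
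\]
The product of the last three identities is \eqref{eq:X}, because $(4h_1h_2)^3=(8\eta^3)^2$.

If $K\neq k$, the involution \eqref{eq:sigma} exchanges the indices $1,2$ and sends $\eta$ to $-\eta$. It fixes $x$ and $t$, and it changes the sign of both the numerator and the denominator of $y$. Hence $\phi$ is defined over $k$.

To prove dominance, consider the line $x_1=\Lambda_1$ in the $(x_1,x_2)$-plane. Along it $t$ restricts to the nonconstant function $m^2+n^2+\Lambda_1P_2+(1-\Lambda_1)Q_2$. Thus every nonzero element of $K(t)$ has order zero along this line, and so does every nonzero function algebraic over $K(t)$. But $h_1$ vanishes on the line and $h_2$ does not, so $x$ has a pole there. Consequently $x$ and $t$ are algebraically independent.
\end{proof}

\begin{remark}\label{rem:phi}
The function $t$ is the base coordinate of the double cover in \cite[\S3.2]{BCMS}, which is built on the fibration $\mathcal{J}_6$ of \cite{KS}, and $h_i$ is an abscissa on a curve two-isogenous to $\mathcal{E}_i$. The fiber coordinate used in \cite{BCMS} treats $\mathcal{E}_1$ and $\mathcal{E}_2$ differently. Ours is symmetric in the two curves, and this is what removes the descent step. It was suggested by Hermite's map from a genus-one quartic to its Jacobian \cite{Weil}, which does not single out a branch point.
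\end{remark}

\subsection{The covering by the Jacobian Kummer surface}
We use the model \eqref{eq:hex} and write $r=u+v$, $\alpha=n+m$, $\beta=n-m$. Thus $A=\alpha^2$ and $B=\beta^2$.

\begin{proposition}\label{prop:psi}
The formulas
\[
 x=r^2,\qquad t=r^2-(r+\alpha)(r-\beta)\,\frac{u-m}{u+m},\qquad
 y=\frac{2m\,r\,(r+\alpha)(r-\beta)\,z}{(u+m)^2}
\]
define a dominant rational map $\psi\colon S_3\dashrightarrow\mathcal{X}$ of degree two over $k$.
\end{proposition}

\begin{proof}
Since $\alpha-\beta=2m$, $\alpha+\beta=2n$ and $r-u=v$, we have
\begin{align*}
 t-A&=(r+\alpha)\,\frac{(r-\alpha)(u+m)-(r-\beta)(u-m)}{u+m}=\frac{2m\,(r+\alpha)(v-n)}{u+m},\\
 t-B&=(r-\beta)\,\frac{(r+\beta)(u+m)-(r+\alpha)(u-m)}{u+m}=\frac{2m\,(r-\beta)(v+n)}{u+m}.
\end{align*}
Multiplying these by $x-t$ and by $x(x-1)=r^2(r^2-1)$, we obtain
\[
 \frac{4m^2r^2(r+\alpha)^2(r-\beta)^2}{(u+m)^4}\cdot(u^2-m^2)(v^2-n^2)(r^2-1)=y^2 .
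\]
This is \eqref{eq:X}. As $m\neq0$, the function $t$ is a nonconstant fractional linear function of $u$ over $k(r)$. Hence $k(u,v)=k(r,t)$, which has degree two over $k(x,t)$. So $\psi$ is dominant of degree two.
\end{proof}

\begin{remark}\label{rem:psi}
In other words, $S_3$ is obtained from $\mathcal{X}$ by adjoining $\sqrt{x}$. The three parallel pairs in \eqref{eq:hex} meet on the line at infinity, which is Humbert's classical collinearity condition for a bielliptic curve \cite[Cor.~7.2]{BW}. A double cover of $\mathcal{X}$ by $S_3$ can also be extracted from the dual two-isogeny in \cite[\S3.3]{BCMS}, after identifying a Weierstrass model with the Kummer surface. Lemma~\ref{lem:W} makes that identification unnecessary.
\end{remark}

\section{The correspondences}\label{sec:corr}

Let $S$ be a projective K3 surface over $k$, and let $\T(S)\subset H^2(S(\mathbb{C}),\mathbb{Q})$ be the orthogonal complement of the divisor classes. Then $\T(S)$ is the smallest rational sub-Hodge structure whose complexification contains $H^{2,0}(S)$, and it is irreducible \cite[Ch.~3, Lemmas~2.7 and~3.1]{Huy}. This has a well-known consequence; compare the proof of \cite[Lemma~4.1]{vGT}.

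\begin{lemma}\label{lem:Hodge}
Let $S,S'$ be projective K3 surfaces over $k$, and let $\Gamma$ be a two-dimensional cycle on $S\times S'$ defined over $k$. If $[\Gamma]\colon H^{2,0}(S)\to H^{2,0}(S')$ is nonzero, then $\Gamma$ induces an isomorphism of $\mathrm{G}_k$-representations $\T_\ell(S)\to\T_\ell(S')$ for every $\ell$.
\end{lemma}

\begin{proof}
The map $[\Gamma]$ is a morphism of Hodge structures and is nonzero on the irreducible structure $\T(S)$, so it is injective there. The image of $\T(S)$ is irreducible and its complexification contains $H^{2,0}(S')$, so it equals $\T(S')$. The comparison between singular and \'etale cohomology is compatible with cycles and identifies $\T(S)\otimes\mathbb{Q}_\ell$ with $\T_\ell(S)$, and likewise for $S'$. The resulting isomorphism commutes with $\mathrm{G}_k$ because $\Gamma$ is defined over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
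Let $f_1=\phi$, $f_2=\mathrm{id}$ and $f_3=\psi$. By Propositions~\ref{prop:phi} and~\ref{prop:psi}, each $f_i\colon S_i\dashrightarrow\mathcal{X}$ is dominant and defined over $k$. Let $U_i\subset S_i$ be the dense open set on which $f_i$ is defined and \'etale, and let $\Gamma^{(i,j)}$ be the closure in $S_i\times S_j$ of
\[
 U_i\times_{\mathcal{X}}U_j=\big\{(P,Q)\in U_i\times U_j\ :\ f_i(P)=f_j(Q)\big\}.
\]
This fiber product is nonempty and \'etale over both factors. Hence $\Gamma^{(i,j)}$ is a two-dimensional cycle over $k$ whose components dominate $S_i$ and $S_j$. Note that $\Gamma^{(1,2)}$ and $\Gamma^{(3,2)}$ are just the graphs of $\phi$ and $\psi$.

Let $\omega\neq0$ be a holomorphic two-form on $\mathcal{X}$. By dominance, $f_i^*\omega$ is a nonzero holomorphic two-form on $S_i$. Let $\pi_i,\pi_j$ be the projections from a resolution of $\Gamma^{(i,j)}$. Since $f_i\circ\pi_i=f_j\circ\pi_j$, the projection formula gives
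\[
 \big[\Gamma^{(i,j)}\big]\big(f_i^*\omega\big)=\pi_{j*}\pi_i^*f_i^*\omega=\pi_{j*}\pi_j^*f_j^*\omega=\deg(\pi_j)\,f_j^*\omega\neq0 .
\]
Lemma~\ref{lem:Hodge} completes the proof.
\end{proof}

It remains to see that the particular model of Section~\ref{ssec:product} played no essential role. Here we use the device of summing conjugates from \cite{vGT}.

\begin{corollary}\label{cor:models}
Let $S_1'$ be a K3 surface over $k$, and let $\iota\colon S_1'\to S_1$ be an isomorphism over $\bar k$ such that $\iota^*\omega_1$ is defined over $k$. Then the statement on correspondences in Theorem~\ref{thm:main} holds with $S_1'$ in place of $S_1$.
\end{corollary}

\begin{proof}
Let $\iota_1,\dots,\iota_M$ be the distinct $\mathrm{G}_k$-conjugates of $\iota$. Both $\omega_1$ and $\iota^*\omega_1$ are defined over $k$, so $\iota_\nu^*\omega_1=\iota^*\omega_1$ for all $\nu$. For $j=2,3$ the cycle $\sum_\nu(\iota_\nu\times\mathrm{id})^*\Gamma^{(1,j)}$ is defined over $k$, and its $M$ summands all act in the same nonzero way on $H^{2,0}$. The same is true of its transpose, so Lemma~\ref{lem:Hodge} applies in both directions.
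\end{proof}

\begin{remark}
The corollary covers the Weierstrass model over $k$ used in \cite[\S3.2]{BCMS}. The Galois action on divisor classes may differ from one such model to another, but $\T_\ell$ does not. Some condition on the model is needed: omitting the sign in \eqref{eq:sigma} would twist $\T_\ell(S_1)$ by the quadratic character of $K/k$.
\end{remark}

\end{document}
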